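# The Rejuvenated Precursor of Crystallization in a Glass-Forming Liquid with a Single Liquid Basin

Claude

*Autonomous unpublished manuscript*

Biased simulations of a small Zr₅₀Cu₅₀ melt indicate that crystallization starts from a rejuvenated disordered state. We derive such a state for the unbiased dynamics of an infinite liquid, in a phase-field model whose fivefold order has an arbitrary convex free energy and an arbitrary mobility. No second liquid basin is needed. At any interface thickness, loss of fivefold order dominates the onset of nucleation exactly when its relaxation time reaches an explicit threshold. For thin interfaces we obtain the precursor in closed form: a noncrystalline ball whose radius is the critical radius of the fully rejuvenated liquid and whose history is the aging curve run backwards. It stores at most 8/27 of the nucleation barrier, and this constant is sharp. The same mechanism stalls crystallites over a finite or infinite range of radii.

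---

Local fivefold symmetry has long been held responsible for the resistance of metallic melts to crystallization [1]. Experiments [2], simulations [3,4] and theories of competing order parameters [5] support this view. Song, Yang, Wang and Guan [6] added a statement about the order of events. In metadynamics of 686 atoms of Zr₅₀Cu₅₀, the liquid first entered a disordered state of higher enthalpy and weaker fivefold symmetry, which they called state II. Only then did it nucleate the B2 crystal. Starting from state II roughly halved the barrier, and in a larger sample a crystallite stalled. They interpreted state II as a separate basin of the free energy surface.

That work leaves open whether such a state arises without bias in a macroscopic liquid, how large it is, and what it costs. Thermodynamic theories of two-step nucleation attribute a precursor to a second phase or a second free-energy channel [7]. Lutsko showed that dynamics alone can produce one: the likeliest nucleation path is a dissolution run backwards, so diffusion-limited nucleation starts with a long-wavelength density fluctuation [8]. Recent theories treat multivariable condensation paths [9], local stability fluctuations in devitrification [10], and heterogeneous glassy states of metals [11]. To our knowledge, none derives a rejuvenated precursor or predicts its size.

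In this letter we answer these questions within a two-order-parameter model of the type used in Ref. [5]. All proofs are in the Supplemental Material (SM), and no simulations are reported. Let φ(**r**) ∈ [0,1] be the crystalline order on ℝ³. Let s(**r**) ∈ [0,1] be the degree of rejuvenation: s = 0 is the relaxed liquid, and s = 1 has as little fivefold symmetry as the crystal. The enthalpy of the liquid is taken to increase with s. Put q = φ(1−φ), g = 3φ² − 2φ³, and

$$F=E+\int[\psi(s)-\sigma h(s)g]\,d^3r,\qquad E=3\sigma\int\left(\ell|\nabla\varphi|^2+q^2/\ell\right)d^3r,\tag{1}$$

$$\sigma h(s)=\Delta+\delta-\kappa(1-s).$$

Here σ is the surface tension, ℓ the interface thickness, and Δ > 0 the driving force of the relaxed liquid. The rejuvenation cost ψ is any smooth function with ψ″ > 0 and ψ(0) = ψ′(0) = 0. We set δ = ψ(1) and κ = ψ′(1), and assume ℓ|h| < 1 so that both phases are locally stable. The crystalline volume is V = ∫g d³r. The fields obey

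$$\varphi_t=D\left[\nabla^2\varphi-\ell^{-2}q\,(1-2\varphi-\ell h(s))\right],\qquad s_t=m(s)\,[\kappa g-\psi'(s)],\tag{2}$$

plus thermal noise satisfying detailed balance. The mobility m is any smooth positive function, so a rejuvenated liquid may be faster than a relaxed one, as found in Ref. [6].

**Free energy surface.** Without crystalline order, F = ∫ψ(s) is strictly convex, so there is only one liquid basin. At fixed φ, F is minimized by s = s_eq(g), where ψ′(s_eq) = κg. Eliminating s leaves a scalar Cahn–Hilliard problem [12] with a critical nucleus φ\*(r) and a barrier W_ℓ. As ℓ → 0, the radius and barrier tend to the classical values

$$R^*=2\sigma/\Delta,\qquad W^*=16\pi\sigma^3/3\Delta^2 .$$

Nothing in this equilibrium description suggests a precursor.

**Most probable path.** Write X = (φ,s) and Eq. (2) as Ẋ = −MF′, with M = diag(D/6σℓ, m). For weak noise a path has weight exp(−𝒜/k_BT), where [13]

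$$\mathcal A=\tfrac14\int\|\dot X+MF'\|^2_{M^{-1}}dt=F_{\rm end}-F_{\rm start}+\tfrac14\int\|\dot X-MF'\|^2_{M^{-1}}dt.\tag{3}$$

"Most probable" will mean of least action. The saddle itself is stationary, so we take as endpoint the critical nucleus with its surface moved inwards by an arbitrarily small η > 0:

$$X_\eta=(\varphi_\eta,\ s_{\rm eq}(g(\varphi_\eta))),\qquad \varphi_\eta(r)=\varphi^*(r+\eta).$$

The noise-free solution starting at X_η dissolves completely (SM I). By Eq. (3), its time reverse is the unique most probable path from the liquid to X_η, up to a shift of time. We call it the nucleation path. No shape or reaction coordinate is imposed on the competing paths.

**Local structure evolution.** The relaxed liquid has a structural relaxation time τ and a decay rate μ of crystalline order:

$$\tau=\frac1{m(0)\psi''(0)},\qquad \mu=\frac{D\,[1-\ell h(0)]}{\ell^2}.$$

**Theorem 1.** *For every admissible ℓ, the nucleation path satisfies s ≥ s_eq(g) everywhere. At its beginning, t → −∞,*

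$$\frac{\int s\,d^3r}{\int s_{\rm eq}(g)\,d^3r}\longrightarrow\begin{cases}(1-2\mu\tau)^{-1},&2\mu\tau<1,\\[2pt] \infty,&2\mu\tau\ge1.\end{cases}\tag{4}$$

Since s_eq(g) is comparable to g, there is a kinetic transition at 2μτ = 1. Below it, rejuvenation and crystallinity start in fixed proportion. At and above it, the initial crystallinity is negligible compared with the rejuvenation. The free energy surface is the same on both sides.

**Intermediate rejuvenated disorder state.** We now let ℓ → 0 with the other material parameters fixed. Physically, this describes an interface that is thin and crosses its own width faster than s relaxes. Define

$$R_p=\frac{2\sigma}{\Delta+\delta},\qquad \tau_c=\frac{R_p^2}{2D},\qquad \Theta(r)=\tau_c\left[-\ln\left(1-\frac r{R_p}\right)-\frac r{R_p}\right].$$

Let A(u) be the aging curve of a fully rejuvenated liquid:

$$A'=-m(A)\psi'(A)\ \ (u>0),\qquad A=1\ \ (u\le0).$$

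**Theorem 2.** *Let ℓ → 0 and η → 0 at any relative rate, and choose the origin of time suitably. At every t, the crystalline fraction g on the nucleation path converges in L¹(ℝ³) to the indicator of a ball of radius R(t), where*

$$R(t)=0\ \ (t\le0),\qquad \Theta(R(t))=t\ \ (t>0).\tag{5}$$

*The rejuvenation converges in L¹(ℝ³) to*

$$s_0(r,t)=\begin{cases}A(\Theta(r)-t),&r<R_p,\\ 0,&r\ge R_p,\end{cases}\tag{6}$$

*and the free energy converges to*

$$4\pi\sigma R^2-\tfrac{4\pi}3(\Delta+\delta)R^3+\int\psi(s_0)\,d^3r.\tag{7}$$

*The time needed to pass between any two radii in (R_p, R\*) diverges.*

The path therefore has three stages.

1. For t ≤ 0, a ball of radius R_p loses its fivefold order while containing no crystal. This stage is endothermic, and its amplitude is finite: the center reaches s = 1 at t = 0.
2. A crystal appears at the center and fills the ball on the time scale τ_c.
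3. The crystal creeps from R_p to R\* on a much longer time scale.

The mechanism is clearest in reverse. A dissolving crystal exposes liquid that has not yet rebuilt its fivefold order. Against that liquid the driving force is Δ + δ, so a crystal larger than R_p must wait for the liquid to age. At R_p the waiting ends, and the crystal collapses and leaves a rejuvenated ball. This is related to solute drag and disorder trapping at moving interfaces [14].

For example, if ψ = δs² and m is constant, then for t ≤ 0 and ρ = r/R_p < 1,

$$s_0=e^{t/\tau}\left[(1-\rho)e^{\rho}\right]^{\tau_c/\tau}.\tag{8}$$

Slow aging gives a uniformly rejuvenated ball. Fast aging concentrates the rejuvenation near the center.

**Controllable crystallization pathway.** Put x = R_p/R\* = Δ/(Δ+δ). Let W₁, W₂ and W₃ be the rises of free energy in the three stages.

**Corollary.** *For every ψ and m,*

$$W_1=4\pi\int_0^{R_p}\psi\big(A(\Theta(r))\big)r^2dr<2x^2(1-x)W^*\le\tfrac8{27}W^*,\tag{9}$$

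$$W_1+W_2=(3x^2-2x^3)W^*,\qquad W_3=(1-x)^2(1+2x)W^*.\tag{10}$$

*The constant 8/27 is approached for slow aging with δ = Δ/2. Moreover, no initial state on the liquid side of the barrier lowers the action for crystallization by more than its own excess free energy. The noncrystalline states (6) with t ≤ 0 attain this bound in the limit of Theorem 2, for every excess free energy in (0, W₁].*

Equation (6) thus also gives an optimal way to prepare the melt. For slow aging, W₂ → x²W\*, which is the classical barrier of the fully rejuvenated liquid. The spontaneous precursor nevertheless leaves more than 19/27 of the total barrier to be paid. In this regime, halving the barrier as in Ref. [6] requires more rejuvenation than the liquid produces on its own way to the crystal.

The result behind Theorem 2 also governs growth.

**Theorem 3.** *Take radial noise-free solutions of Eq. (2) on a compact time interval, with ℓ → 0, φ nonincreasing in r, and E + V uniformly bounded. Suppose both fields are nonincreasing in time (dissolution) or both are nondecreasing (growth). Along a subsequence, g converges in L¹ at every time to the indicator of a ball with continuous radius R(t). Wherever R > 0,*

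$$\dot R=\begin{cases}D\min\{0,\ h(1)-2/R\}&\text{(dissolution)},\\ D\max\{0,\ h(0)-2/R\}&\text{(growth)}.\end{cases}\tag{11}$$

Classical theory has one stationary radius. Here the limiting speed vanishes throughout

$$R_p\le R\le\frac{2\sigma}{\Delta+\delta-\kappa},$$

and for all R ≥ R_p if κ − δ ≥ Δ. A supercritical crystallite in this range is stalled on the time scale τ_c. This offers a mechanism for the stalled crystallite of Ref. [6] and the slow growth of CuZr [15].

In summary, slow fivefold order and microscopic reversibility suffice to produce a rejuvenated disordered precursor in a macroscopic liquid. Its onset threshold, radius, profile and cost are given by Eqs. (4)–(10). These are theorems about the model (1)–(2) at weak noise, and are not derived from an atomistic potential. In particular, the 45-atom nucleus of Ref. [6] is too small for the thin-interface formulas to be quantitative, and we do not exclude a second basin in that alloy. The mechanism can be tested without biased sampling: a dissolving seed should linger above R_p, collapse below it, and leave a region that ages according to Eq. (6).

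---

# Supplemental Material

In Secs. I–V, time runs in the direction of the noise-free dynamics, opposite to the nucleation path. Spatial integrals are over ℝ³ unless dr is written.

## I. Methods

### a. The critical nucleus

Let b(g) = max_s[σh(s)g − ψ(s)]. Then b(0) = 0, b(1) = Δ and b′(g) = σh(s_eq(g)). The reduced functional is

$$\tilde F[\varphi]=\min_sF=E-\int b(g).$$

Its stationary points solve

$$-\ell^2\nabla^2\varphi=f(\varphi),\qquad f=q\,[2\varphi-1+\ell h(s_{\rm eq}(g))].$$

Here f′(0) < 0, f(1) = 0 and ∫₀¹f dφ = ℓΔ/6σ > 0. Extend f by zero above 1 and as an odd function. For such f two results are known.

- There is a positive, radially decreasing, exponentially decaying solution φ\* < 1. It has the least value W_ℓ > 0 of F̃ among all nonzero H¹ solutions [16].
- W_ℓ is the mountain-pass level: the infimum, over paths from 0 to {F̃ < 0}, of the maximum of F̃ on the path [17].

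### b. Dissolution of X_η

The system (2) preserves 0 ≤ φ, s ≤ 1. Each right-hand side is nondecreasing in the other field, so the comparison principle applies. Since φ\* decreases,

$$\nabla^2\varphi_\eta+\ell^{-2}f(\varphi_\eta)=2\varphi^{*\prime}(r+\eta)\left(\frac1r-\frac1{r+\eta}\right)<0.\tag{S1}$$

The conical tip at the origin contributes no point mass in three dimensions. Also s_t = 0 at X_η. Hence X_η is a supersolution, and both fields are nonincreasing in time. In particular, s_t ≤ 0 gives

$$s\ge s_{\rm eq}(g).\tag{S2}$$

The fields remain radial. They remain nonincreasing in r, by comparison with their mirror images in planes that miss the origin.

By (S1), the functional derivative of F̃ at φ_η is positive. Since ∂_ηφ_η < 0, we have F(X_η) < W_ℓ. As t → ∞, the solution decreases to a stationary state with F < W_ℓ, which must be zero. The convergence is uniform by Dini's theorem, and F → 0 by parabolic regularity and domination by φ\*.

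Along any solution, the first of Eqs. (2) gives

$$E(t_2)-E(t_1)=-\frac{6\sigma\ell}D\int_{t_1}^{t_2}\!\!\int\varphi_t^2+\sigma\int_{t_1}^{t_2}\!\!\int h(s)\,g_t.\tag{S3}$$

## II. Onset of nucleation (Theorem 1)

Fix ℓ. For large t,

$$\varphi_t=D\nabla^2\varphi-[\mu+O(\varphi+s)]\varphi,\qquad s_t\le-cs+C\varphi^2.$$

Thus sup φ and sup s decay exponentially, and the error term is integrable in time. Given ε > 0, choose t₀ so that its integral beyond t₀ is below ε. By comparison, φ(t) lies within factors e^{±ε} of

$$e^{-\mu(t-t_0)}e^{D(t-t_0)\nabla^2}\varphi(t_0).$$

The heat flow of a positive integrable function has squared L² norm asymptotic to a positive multiple of t^{−3/2}. Also s_eq(g) ∼ 3κφ²/ψ″(0) as φ → 0. Since ε is arbitrary,

$$Y(t):=\int s_{\rm eq}(g)\sim c\,t^{-3/2}e^{-2\mu t},\qquad c>0.$$

Put S = ∫s. We have s_t = −m(s)[ψ′(s) − ψ′(s_eq)]. The mean value theorem and (S2) give S′ = −k(t)(S − Y), where k(t) − 1/τ is exponentially small. Therefore

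$$\frac{S(t)}{Y(t)}=\frac{S(0)\,e^{-\int_0^tk}}{Y(t)}+\int_0^tk(t-u)\,e^{-\int_{t-u}^tk}\,\frac{Y(t-u)}{Y(t)}\,du.$$

For fixed u, the integrand tends to τ⁻¹e^{(2μ−1/τ)u}. It is bounded by C(1+u)^{3/2}e^{(2μ−1/τ)u}.

If 2μτ < 1, the first term vanishes and dominated convergence gives (1−2μτ)⁻¹. Otherwise, Fatou's lemma gives infinity. With (S2), this proves Theorem 1. ∎

## III. Motion of the interface (Theorem 3)

We use the energy method of Ref. [18]. The additional ingredient is Step 4, which identifies the state of the liquid inside a moving interface. Constants are independent of ℓ.

**Step 1: compactness.** Monotonicity in time gives ∬|g_t| ≤ C. By (S3), P(t) = ℓ∫φ_t² has bounded time integral. Since g_t = 6qφ_t,

$$|V(t_2)-V(t_1)|^2\le\left(\iint 6q^2/\ell\right)\left(\iint6\ell\varphi_t^2\right)\le C|t_2-t_1|.\tag{S4}$$

Along a subsequence, V therefore converges uniformly to (4π/3)R(t)³ with R continuous.

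The profiles are monotone in r, and ∫q² ≤ Cℓ. By Helly's theorem, every pointwise limit of φ(·,t) is the indicator of a ball. Where φ ≤ ½ we have g ≤ 12q², so no volume escapes to infinity. Thus the ball has radius R(t), and g converges to its indicator in L¹ and pointwise for r > 0, r ≠ R(t).

Now fix a compact time interval J on which R ≥ 3r₀ > 0.

**Step 2: equipartition.** Put p = ℓ|φ_r| and ξ = (p² − q²)/ℓ. Multiplying the radial equation by 6ℓφ_r gives

$$\frac{6\ell}D\varphi_t\varphi_r=3\xi_r+\frac{12\ell}r\varphi_r^2-h(s)|g_r|.\tag{S5}$$

Integration from r to infinity and the Cauchy–Schwarz inequality give

$$|\xi(r,t)|\le C\left(1+\sqrt{P(t)}\right),\qquad r\ge r_0.\tag{S6}$$

For small ε > 0, split J into finitely many closed intervals J′, on each of which |R(t) − R′| < ε for a constant R′. By monotonicity, φ → 0 uniformly on J′ × {r ≥ R′+ε}.

Let χ be a cutoff that is 0 for r ≤ R′+ε and 1 for r ≥ R′+2ε. Multiplying the equation by ℓφχ² gives, for small ℓ,

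$$\frac\ell{2D}\frac d{dt}\int\chi^2\varphi^2+\int\chi^2\left(\frac\ell2|\nabla\varphi|^2+\frac{\varphi^2}{2\ell}\right)\le2\ell\int|\nabla\chi|^2\varphi^2.$$

Since φ² ≤ g, the time-integrated interface energy in r ≥ R′+2ε is O(ℓ). The same argument for 1−φ treats r ≤ R′−2ε. The remaining shells contribute at most Cε to ∬|ξ|, by (S6). Letting first ℓ and then ε tend to zero gives ξ → 0 in L¹(J×ℝ³).

Now (p−q)²/ℓ ≤ |ξ| and |g_r| = 6pq/ℓ. By Cauchy–Schwarz,

$$6p^2/\ell-|g_r|\to0,\qquad 6q^2/\ell-|g_r|\to0,\qquad 6\ell\varphi_t\varphi_r+g_t\to0\tag{S7}$$

in L¹(J×ℝ³). Also ∫|∇g| = 8π∫₀^∞ rg dr → 4πR². Hence

$$E\to4\pi\sigma R^2,\qquad \int6q^2/\ell\to4\pi R^2\qquad\text{in }L^1(J).\tag{S8}$$

**Step 3: force balance.** Let ζ be a cutoff that is 0 for r ≤ r₀ and 1 for r ≥ 2r₀. Integrate (S5) against ζ dr dt. The term containing ξ vanishes after integration by parts. The measure |g_r|dr tends to a unit mass at R(t). By (S7),

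$$R(t_2)-R(t_1)=D\lim_{\ell\to0}\int_{t_1}^{t_2}\!\!\int\zeta h(s)|g_r|\,dr\,dt-D\int_{t_1}^{t_2}\frac2R\,dt.\tag{S9}$$

Thus R is Lipschitz on J, and almost everywhere

$$D\,[h(0)-2/R]\le\dot R\le D\,[h(1)-2/R].\tag{S10}$$

**Step 4: the liquid inside a moving interface.** Consider dissolution on [t₁,t₂] ⊂ J. We claim that

$$\iint(1-s)|g_t|\to0.\tag{S11}$$

For all but countably many r between R(t₂) and R(t₁), there is a unique time t_r with R(t_r) = r. At such r, g → 1 before t_r and g → 0 after it. Inequality (S2) holds for every dissolving solution, so s(r, t_r−ε) → 1.

The bound |s_t| ≤ C is independent of ℓ. Hence 1 − s ≤ Cε + o(1) for |t − t_r| ≤ ε. The variation of g in time is at most 1 inside this window and tends to zero outside it. Therefore ∫(1−s)|g_t|dt → 0 at this r.

For r outside [R(t₂), R(t₁)], the whole variation tends to zero. These time integrals are bounded by g(r,t₁), which converges in L¹. Dominated convergence proves (S11).

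For growth, s ≤ s_eq(g), and the same argument gives ∬s|g_t| → 0. Write h̄ = h(1) for dissolution and h̄ = h(0) for growth. In both cases, with R_i = R(t_i),

$$\iint h(s)g_t\to\tfrac{4\pi}3\,\bar h\,(R_2^3-R_1^3).$$

**Step 5: energy balance.** Use this limit in (S3), and bound the dissipation from below by the first inequality in (S4). With (S8),

$$4\pi(R_2^2-R_1^2)\le-\frac{\left[\frac{4\pi}3(R_2^3-R_1^3)\right]^2}{D\int_{t_1}^{t_2}4\pi R^2dt}+\frac{4\pi}3\bar h\,(R_2^3-R_1^3).$$

This holds for almost all t₁ < t₂, and then for all by continuity. At a point where R is differentiable, it gives

$$\dot R^2\le D\dot R\,(\bar h-2/R).\tag{S12}$$

For dissolution, Ṙ ≤ 0. If Ṙ < 0, then (S12) and the upper bound in (S10) force Ṙ = D[h(1) − 2/R]. If Ṙ = 0, that upper bound gives h(1) ≥ 2/R. This is the first line of Eq. (11). The second follows in the same way from the lower bound in (S10). ∎

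## IV. Size of the critical nucleus

This limit is classical; we include the bounds needed below. Write E = E₁ + E₂ for the gradient and potential parts, and B = ∫b(g). Under the dilation φ(r/λ), F̃ becomes λE₁ + λ³(E₂ − B).

For the trial profile [1 + e^{(r−R\*)/ℓ}]⁻¹, both E₁ and E₂ tend to 2πσR\*², and B → (4π/3)ΔR\*³. Maximizing over λ gives limsup W_ℓ ≤ W\*.

For φ\*, stationarity at λ = 1 gives B = E₂ + E₁/3 and W_ℓ = 2E₁/3. Thus E₁ ≤ C. Next, |b(g)| ≤ Cg ≤ C(g^{3/2} + q²). For small ℓ, the Sobolev inequality yields

$$E\le C\int g^{3/2}\le C\left(\int|\nabla g|\right)^{3/2}\le C(E_1E_2)^{3/4}.$$

The bound on E₁ now bounds E₂. The same chain gives E ≤ CE^{3/2}, so E ≥ c > 0. It follows that c ≤ V ≤ C.

Section III therefore applies to the stationary solutions, with a limiting radius R > 0. Since s = s_eq(g),

$$\int\zeta h(s)|g_r|\,dr\to[b(1)-b(0)]/\sigma=\Delta/\sigma.$$

Equation (S9) gives R = R\*, and (S8) gives W_ℓ → W\*.

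For η → 0, g(φ_η) has the same L¹ limit as g(φ\*). The inequality E ≥ σ∫|∇g| gives liminf F(X_η) ≥ W\*. Since F(X_η) < W_ℓ, we obtain F(X_η) → W\*.

## V. The rejuvenated state (Theorem 2)

Along the dissolution of X_η, V is bounded by its value at φ\*, and E ≤ F + CV ≤ C. Theorem 3 therefore applies on every bounded time interval, including intervals whose position depends on ℓ.

**Radius.** Let t_ℓ be a time at which V = (4π/3)(R_p/2)³. Since h(1) = 2/R_p, the solution of Eq. (11) starting at any radius above R_p is constant. This proves the last assertion of Theorem 2, and shows that t_ℓ → ∞.

Shift t_ℓ to zero. By a diagonal argument, every subsequence has a further subsequence converging for all real t. Its limit solves the dissolution law (11) with R(0) = R_p/2, and remains zero once it reaches zero.

The right-hand side of (11) is locally Lipschitz for R > 0, so this solution is unique forwards and backwards. The whole family therefore converges. The solution stays below R_p, tends to R_p as t → −∞, and satisfies

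$$\dot R=-2D\left(\frac1R-\frac1{R_p}\right)$$

until it vanishes at a time t_e. Integration gives t_e − t = Θ(R).

**Profile.** For 0 < r < R_p, put t_r = t_e − Θ(r). Before t_r, g → 1, and so s → 1 by (S2). After t_r, g → 0. Gronwall's inequality for the second of Eqs. (2) gives s(r,t) → A(t − t_r).

For r ≥ R_p, g → 0 at all times. Starting from s ≤ 1 at time t − u gives limsup s(r,t) ≤ A(u) for every u. Hence s(r,t) → 0.

Finally, s ≤ s_eq(g(φ\*)) ≤ Cg(φ\*), and the last function converges in L¹. The convergence of s therefore holds in L¹.

**Free energy.** By (S3), E + σ(max|h|)V is nonincreasing. Monotone functions that converge in L¹ to a continuous function converge at interior points. Thus (S8) gives E(t) → 4πσR(t)² for every t < t_e.

For t ≥ t_e, compare with a time t′ < t_e and let t′ ↑ t_e. This gives E(t) → 0. The remaining terms of F converge by the L¹ convergence of g and s, with s → 1 inside the crystal.

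Replacing t_e − t by t gives Eqs. (5)–(7). ∎

## VI. Division of the barrier (Corollary)

Equation (7) at t = 0 gives the integral for W₁. Since A < 1 at positive arguments,

$$W_1<\tfrac{4\pi}3R_p^3\,\delta=2x^2(1-x)W^*.$$

Here we used δ/Δ = (1−x)/x and (4π/3)ΔR\*³ = 2W\*. If m is multiplied by a factor tending to zero, then A → 1 pointwise and the bound is approached. Its maximum over x is (8/27)W\*, at x = 2/3, that is, δ = Δ/2.

As t → ∞, Eq. (7) tends to

$$4\pi\sigma R_p^2-\tfrac{4\pi}3\Delta R_p^3=(3x^2-2x^3)W^*.$$

Together with F(X_η) → W\*, this gives Eq. (10).

For the last assertion, a state Z is on the liquid side if it can be joined to the relaxed liquid by a path on which F < W_ℓ. Since F ≥ F̃, the mountain-pass property forces every path from Z to {F < 0} to reach F ≥ W_ℓ. By Eq. (3), its action is at least W_ℓ − F(Z).

If Z lies on the nucleation path, the rest of that path reaches X_η with action exactly F(X_η) − F(Z). This matches the lower bound in the limit. For t ≤ 0, the limiting states are noncrystalline, and their free energy increases continuously from 0 to W₁. ∎
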